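\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\textbf{A Short Proof of the Bi-parameter Pierce--Yung Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhu that the singular Radon transform along $(y_1,y_2,y_1^2+y_2^2)$, maximally modulated by $\tau_1y_1^3+\tau_2y_2^3$, is bounded on $L^p(\R^3)$ for $1<p<\infty$. Both earlier proofs rely on the multi-scale analysis of Pierce and Yung. We replace it by a crude Sobolev estimate in $(\tau_1,\tau_2)$, and we obtain the single-scale estimate from $TT^*$ and one algebraic identity. We also prove Zhang's pattern counting theorem in finite fields with error $4q^{-1/2}$, without Gowers norms or degree-lowering.
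\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
Let $K(y)=\Omega(y)|y|^{-2}$ on $\R^2\setminus\{0\}$, where $\Omega$ is smooth, homogeneous of degree $0$, and has mean zero on the unit circle. For $y,\tau\in\R^2$ put
\begin{equation*}
\Gamma(y):=(y_1,y_2,y_1^2+y_2^2),\qquad P_\tau(y):=\tau_1y_1^3+\tau_2y_2^3,
\end{equation*}
and consider the modulated singular Radon transforms
\begin{equation*}
T_\tau f(x):=\mathrm{p.v.}\int_{\R^2}f\big(x-\Gamma(y)\big)e^{iP_\tau(y)}K(y)\,dy.
\end{equation*}
Stein and Wainger \cite{SW01} used $TT^*$ to bound maximal modulations of Calder\'on--Zygmund operators by polynomials without linear terms. Pierce and Yung \cite{PY} carried this theory over to the paraboloid; see \cite{AMPY} for other quadratic hypersurfaces and \cite{BGH,HL} for the planar problem. The theorem of \cite{PY} allows one parameter in each degree, so it controls the supremum of $|T_\tau f|$ over the line $\tau_1=\tau_2$. Our subject is the supremum over the whole plane.

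\begin{theorem}[Zhang {\cite[Theorem 4]{Zhang}}, Zhu \cite{Zhu}]\label{ThmMain}
Let $1<p<\infty$. Then
\begin{equation*}
\big\|\sup_{\tau\in\R^2}|T_\tau f|\big\|_p\lesssim\|f\|_p,\qquad\forall f\in\mathcal S(\R^3).
\end{equation*}
\end{theorem}

\noindent Both existing proofs go through \cite{PY}. Zhu, whose result is much more general, imports the reduction of \cite{PY,AMPY} and proves a new kernel estimate. Zhang distinguishes three cases, according to how many of the two monomials oscillate at a given scale. When one does, the maximal estimate \cite[Theorem 1.2]{PY} is invoked. When both do, a product Littlewood--Paley decomposition is split into four regions. Two are treated by kernel estimates and the strong maximal function, and two by a single-scale estimate and orthogonality.

\subsection{A shorter route through the major arc lemma}
Like Zhang, we start from a single-scale estimate, called a major arc lemma in \cite{Zhang}. The following is \cite[Lemma 3]{Zhang} with an explicit exponent.

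\begin{lemma}\label{LemSingle}
Let $\lambda\geq1$, and let $\rho\in C^1(\R^2)$ be supported in $\{|y|\leq5\}$. Then
\begin{equation*}
\Big\|\sup_{|\tau|\geq\lambda}\Big|\int_{\R^2}f\big(x-\Gamma(y)\big)e^{iP_\tau(y)}\rho(y)\,dy\Big|\Big\|_2\lesssim\lambda^{-1/20}\|\rho\|_{C^1}\|f\|_2,\qquad\forall f\in L^2(\R^3).
\end{equation*}
\end{lemma}

\noindent Our main simplification is in the passage from one scale to all scales. After subtracting the mean of the kernel, we estimate the same operator a second time, by Sobolev embedding in $\tau$. This loses a factor $\lambda$, but gains a power of the frequency both at zero and at infinity. The loss is harmless: a geometric mean of the two bounds still decays in $\lambda$, and it is square summable over the scales. So we never compare $\tau_1$ with $\tau_2$ or locate the stationary points of a phase, and we need no result from \cite{PY}.

The individual devices are classical. Subtracting a positive average and passing to a square function goes back to \cite{SW78}; see also \cite{DR}. Sobolev embedding in a parameter goes back at least to \cite{Stein76}, and estimates averaged in the modulation parameter are used for the planar operator in \cite{BGH}.

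We also reprove Lemma \ref{LemSingle}. The strategy is that of \cite{PY,Zhang,Zhu}: apply $TT^*$, integrate along a line, and eliminate one of the two values of the linearizing function. We carry it out by averaging over a shear and applying one explicit linear functional. This avoids regularizing the kernel, computing a determinant, and listing exceptional sets.

\subsection{The finite field analogue}
Over a finite field, a square function in $\tau$ is already enough. It gives \cite[Theorem 5]{Zhang}, which was proved there by Gowers norm control and degree-lowering, with an unspecified power of $q$ in the error.

\begin{theorem}\label{ThmPatterns}
Let $q$ be a prime, and let $A\subset\F_q^3\times\F_q$ have density $\alpha$. Put $a(u):=\E_x1_A(x,u)$ and $b(x):=\E_u1_A(x,u)$. Then
\begin{equation}\label{EqPatterns}
\Big|\E_{x,u,y}1_A(x,u)1_A\big(x-\Gamma(y),u\big)1_A(x,u-y_1^3-y_2^3)-\E_{x,u}1_A(x,u)a(u)b(x)\Big|\leq4q^{-1/2},
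\end{equation}
where $x\in\F_q^3$, $u\in\F_q$, $y\in\F_q^2$. The second average is at least $\alpha^3$.
\end{theorem}

\paragraph{Outline of the paper.}
\begin{itemize}
\item Section \ref{SecMajor} contains the two major arc lemmas.
\item Section \ref{SecPatterns} proves Theorem \ref{ThmPatterns}.
\item Section \ref{SecOperator} proves Theorem \ref{ThmMain}. The complete proof consists of this section and Subsection \ref{SubsecContinuous}.
\item Section \ref{SecRemarks} comments on the scope of the argument.
\end{itemize}

\paragraph{Notations and conventions.}
\begin{itemize}
\item Implicit constants may depend on $p$, $K$ and fixed cutoffs. The factor $2\pi$ in the phases of \cite{Zhang} is absorbed into $\tau$, and $\hat f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$.
\item Our integrals are continuous in $\tau$ for almost every $x$, so suprema in $\tau$ may be taken over countable dense sets.
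\item Over $\F_q$, we write $e_q(t):=e^{2\pi it/q}$. Both $\E$ and $\|\cdot\|_2$ refer to the uniform probability measure.
\end{itemize}

\section{Two Major Arc Lemmas}\label{SecMajor}
\subsection{The finite field setting}
Weil's bound \cite{Weil} states that $|\E_{t\in\F_q}e_q(Q(t))|\leq(d-1)q^{-1/2}$ if $Q\in\F_q[t]$ has degree $1\leq d<q$. For $\tau\in\F_q$ and $g:\F_q^3\to\mathbb C$, let
\begin{equation*}
V_\tau g(x):=\E_{y\in\F_q^2}\,g\big(x-\Gamma(y)\big)e_q\big(-\tau(y_1^3+y_2^3)\big)-1_{\tau=0}\,\E g.
\end{equation*}

\begin{lemma}\label{LemFinite}
For every prime $q$, we have $\sum_{\tau\in\F_q}\|V_\tau g\|_2^2\leq16q^{-1}\|g\|_2^2$.
\end{lemma}
\begin{proof}
The Fourier multiplier of $V_\tau$ at $\xi$ is $0$ if $(\tau,\xi)=0$. Otherwise it is
\begin{equation*}
\prod_{j=1}^2\E_{t\in\F_q}e_q(-\tau t^3-\xi_3t^2-\xi_jt).
\end{equation*}
This has modulus at most $4/q$. Indeed, the claim is trivial for $q\leq3$. For $q>3$, Weil's bound applies to both factors if $(\tau,\xi_3)\neq0$, and in the remaining case one factor vanishes. Now apply Plancherel and sum over the $q$ values of $\tau$.
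\end{proof}

\subsection{The continuous setting}\label{SubsecContinuous}
We use the standard van der Corput and sublevel set estimates for polynomials.

\begin{lemma}[{\cite[Propositions 2.1 and 2.2]{SW01}}]\label{LemVdC}
Let $B\subset\R^n$ be a ball. Let $Q(y)=\sum_{1\leq|\beta|\leq d}c_\beta y^\beta$ be a real polynomial, and put $\|Q\|:=\sum|c_\beta|$. For $h\in C^1(\overline B)$ and $r>0$,
\begin{align}
\Big|\int_Be^{iQ(y)}h(y)\,dy\Big|&\lesssim_{B,d}(1+\|Q\|)^{-1/d}\|h\|_{C^1},\label{EqVdC}\\
\big|\{y\in B:|Q(y)|\leq r\}\big|&\lesssim_{B,d}(r/\|Q\|)^{1/d}.\label{EqSublevel}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LemSingle}]
Normalize $\|\rho\|_{C^1}=1$. After linearizing the supremum, we have to bound
\begin{equation*}
Uf(x):=\int_{\R^2}f\big(x-\Gamma(y)\big)e^{iP_{\tau(x)}(y)}\rho(y)\,dy,
\end{equation*}
where $\tau(\cdot)$ is measurable and $|\tau(x)|\geq\lambda$. Expanding the square gives the absolutely convergent integral
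\begin{equation*}
\|U^*g\|_2^2=\iiint\overline{g(x)}g(z)\,e^{i(P_{\tau(x)}(y+w)-P_{\tau(z)}(y))}\rho(y+w)\overline{\rho(y)}\,dy\,dw\,dx,
\end{equation*}
where $y,w\in\R^2$, $x\in\R^3$, and
\begin{equation*}
z:=x-\Gamma(y+w)+\Gamma(y)=x-(w,\,2y\cdot w+|w|^2).
\end{equation*}
Let $w^\perp:=(-w_2,w_1)$. The substitution $y\mapsto y+tw^\perp$ preserves both $dy$ and $z$. Making this substitution and averaging over $0\leq t\leq1$, we get
\begin{equation}\label{EqTT}
\|U^*g\|_2^2=\iiint\overline{g(x)}g(z)I(x,y,w)\,dy\,dw\,dx.
\end{equation}
Here, with $\tau:=\tau(x)$ and $\sigma:=\tau(z)$, neither of which depends on $t$,
\begin{align*}
I(x,y,w)&:=\int_0^1e^{i\Phi(t)}\rho(y+w+tw^\perp)\overline{\rho(y+tw^\perp)}\,dt,\\
\Phi(t)&:=P_\tau(y+w+tw^\perp)-P_\sigma(y+tw^\perp).
\end{align*}
Since $I=0$ unless $|w|\leq10$ and $|y|\leq15$, we may restrict $(y,w)$ to the ball $B:=B(0,20)\subset\R^4$.

We have no control over $\sigma$ as $(y,w)$ varies, so we eliminate it. Note that
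\begin{equation}\label{EqDerivative}
\begin{split}
\tfrac13\Phi'(t)={}&-\tau_1w_2(y_1+w_1-tw_2)^2+\tau_2w_1(y_2+w_2+tw_1)^2\\
&+\sigma_1w_2(y_1-tw_2)^2-\sigma_2w_1(y_2+tw_1)^2.
\end{split}
\end{equation}
The linear functional $L(c_0+2c_1t+c_2t^2):=w_1w_2c_0+(y_1w_1-y_2w_2)c_1-y_1y_2c_2$ satisfies
\begin{equation*}
L\big((a+bt)^2\big)=(aw_2+by_1)(aw_1-by_2).
\end{equation*}
It therefore annihilates both squares in the second line of \eqref{EqDerivative}, and the first line gives
\begin{equation}\label{EqIdentity}
L(\tfrac13\Phi')=w_1w_2\big[\tau_2w_1(y\cdot w+w_2^2)-\tau_1w_2(y\cdot w+w_1^2)\big]=:R_\tau(y,w).
\end{equation}
The coefficients of $L$ are bounded on $B$, so $|R_\tau(y,w)|\lesssim\|\Phi-\Phi(0)\|$. Hence $|I|\lesssim(1+|R_\tau(y,w)|)^{-1/3}$ by \eqref{EqVdC}.

For fixed $x$, $R_\tau$ is a homogeneous polynomial of degree $5$ in $(y,w)$. Its coefficients include $-\tau_1$ and $\tau_2$, so $\|R_\tau\|\geq\lambda$. By \eqref{EqSublevel},
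\begin{equation*}
\int_B|I(x,y,w)|^2\,dy\,dw\lesssim\sum_{j\geq0}2^{-2j/3}\big|\{(y,w)\in B:|R_\tau(y,w)|\leq2^j\}\big|\lesssim\lambda^{-1/5}.
\end{equation*}
For fixed $(y,w)$, the map $x\mapsto z$ is a translation. So Cauchy--Schwarz in \eqref{EqTT} yields
\begin{equation*}
\|U^*g\|_2^2\leq\Big(\int_{\R^3\times B}|g(x)|^2|I|^2\Big)^{1/2}\Big(\int_{\R^3\times B}|g(z)|^2\Big)^{1/2}\lesssim\lambda^{-1/10}\|g\|_2^2.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Up to elementary factors and a change of variables, $R_\tau$ is the determinant computed in \cite[Subsection 2.3]{Zhang}.
\end{remark}

\section{Counting Patterns in Finite Fields}\label{SecPatterns}
\begin{proof}[Proof of Theorem \ref{ThmPatterns}]
Put $f_u(x):=1_A(x,u)$, and expand $1_A(x,u)=\sum_\tau c_\tau(x)e_q(\tau u)$. Then $c_0=b$, and $\sum_\tau|c_\tau(x)|^2\leq1$ by Plancherel. Insert this expansion in the factor $1_A(x,u-y_1^3-y_2^3)$. Since $\E f_u=a(u)$, the left side of \eqref{EqPatterns} equals
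\begin{equation*}
\Big|\E_{x,u}1_A(x,u)\sum_\tau c_\tau(x)e_q(\tau u)V_\tau f_u(x)\Big|\leq\Big(\E_u\sum_\tau\|V_\tau f_u\|_2^2\Big)^{1/2}\leq4q^{-1/2},
\end{equation*}
by Cauchy--Schwarz and Lemma \ref{LemFinite}. The lower bound is the well-known inequality for paths with three edges. As $a,b>0$ on $A$, H\"older's inequality gives
\begin{equation*}
\alpha^3\leq\E(1_Aab)\,\E(1_A/a)\,\E(1_A/b)\leq\E(1_Aab),
\end{equation*}
where the quotients are taken to be $0$ off $A$.
\end{proof}

\section{The Bi-parameter Operator}\label{SecOperator}
Besides Lemmas \ref{LemSingle} and \ref{LemVdC}, we need the classical bounds for Radon transforms without modulation.

\begin{theorem}[{\cite[Appendix A]{MST}}; see also \cite{DR,SteinBook}]\label{ThmRadon}
The operators
\begin{equation*}
Mf(x):=\sup_{r>0}\frac1{r^2}\int_{|y|\leq r}\big|f\big(x-\Gamma(y)\big)\big|\,dy,\qquad
H^*f(x):=\sup_{r>0}\Big|\mathrm{p.v.}\int_{|y|\leq r}f\big(x-\Gamma(y)\big)K(y)\,dy\Big|
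\end{equation*}
are bounded on $L^p(\R^3)$ for $1<p<\infty$.
\end{theorem}

We begin with the usual decomposition from \cite{SW01}. Fix a smooth $\phi$ on $\R^2$ with $1_{|y|\leq1}\leq\phi\leq1_{|y|\leq2}$. Let $\psi(y):=\phi(y/2)-\phi(y)$ and $K_0:=\psi K$, so $K_0$ is smooth and supported in $\{1\leq|y|\leq4\}$. Define
\begin{equation*}
T_{s,\tau}f(x):=\int_{\R^2}f\big(x-\Gamma(2^sy)\big)e^{iP_\tau(y)}K_0(y)\,dy,\qquad
S_\lambda f:=\sup_{s\in\Z}\ \sup_{\lambda\leq|\tau|\leq8\lambda}|T_{s,\tau}f|.
\end{equation*}
Given $\tau\neq0$, choose $s\in\Z$ with $1\leq8^s|\tau|<8$, and insert
\begin{equation*}
1=\phi(2^{-s}y)+\sum_{l\geq0}\psi(2^{-s-l}y)
\end{equation*}
in the integral defining $T_\tau f$. By homogeneity, the $l$-th term of the sum contributes $T_{s+l,\,8^{s+l}\tau}f$, which is bounded by $S_{8^l}f$. For the remaining term, use
\begin{equation*}
\big|e^{iP_\tau(y)}\phi(2^{-s}y)-1_{|y|\leq2^s}\big|\,|K(y)|\lesssim2^{-2s}1_{|y|\leq2^{s+1}}.
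\end{equation*}
Since also $|T_0f|\leq H^*f$, we obtain for Schwartz $f$ that
\begin{equation}\label{EqPointwise}
\sup_{\tau\in\R^2}|T_\tau f|\lesssim H^*f+Mf+\sum_{l\geq0}S_{8^l}f.
\end{equation}

\begin{proposition}\label{PropAllScales}
For $\lambda\geq1$, we have $\|S_\lambda f\|_2\lesssim\lambda^{-1/40}\|f\|_2$.
\end{proposition}

\noindent This implies Theorem \ref{ThmMain}. Indeed, $S_\lambda f\lesssim Mf$, so $S_\lambda$ is bounded on every $L^p$, $1<p<\infty$, uniformly in $\lambda$. Marcinkiewicz interpolation with Proposition \ref{PropAllScales} gives $\|S_\lambda f\|_p\lesssim\lambda^{-c(p)}\|f\|_p$ with $c(p)>0$, and we can sum in \eqref{EqPointwise}.

\begin{proof}[Proof of Proposition \ref{PropAllScales}]
By density, it is enough to consider functions with $\hat f\in L^1\cap L^2$. The multiplier of $T_{0,\tau}$ is
\begin{equation*}
m(\tau,\xi):=\int_{\R^2}e^{i(P_\tau(y)-\xi\cdot\Gamma(y))}K_0(y)\,dy.
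\end{equation*}
Up to sign, each coordinate of $(\tau,\xi)$ is a coefficient of the phase, and derivatives in $\tau$ only multiply $K_0$ by monomials. So \eqref{EqVdC} gives
\begin{equation}\label{EqMultiplier}
|\partial_\tau^\beta m(\tau,\xi)|\lesssim(1+|\tau|+|\xi|)^{-1/3},\qquad|\beta|\leq2.
\end{equation}
We subtract the mean of the kernel. With $\chi:=\phi/\int\phi$, put
\begin{equation*}
D_{s,\tau}f(x):=T_{s,\tau}f(x)-m(\tau,0)\int_{\R^2}f\big(x-\Gamma(2^sy)\big)\chi(y)\,dy,\qquad
G_sf:=\sup_{\lambda\leq|\tau|\leq8\lambda}|D_{s,\tau}f|.
\end{equation*}
For $|\tau|\geq\lambda$, the subtracted term is $O(\lambda^{-1/3}Mf)$ by \eqref{EqMultiplier}. Therefore
\begin{equation}\label{EqSquare}
\|S_\lambda f\|_2^2\lesssim\lambda^{-2/3}\|f\|_2^2+\sum_{s\in\Z}\|G_sf\|_2^2,
\end{equation}
and Lemma \ref{LemSingle} gives our first bound for $G_0$:
\begin{equation}\label{EqFirst}
\|G_0f\|_2\lesssim\lambda^{-1/20}\|\hat f\|_2.
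\end{equation}

For the second bound, consider the multiplier of $D_{0,\tau}$,
\begin{equation*}
\mu(\tau,\xi):=m(\tau,\xi)-m(\tau,0)\int_{\R^2}e^{-i\xi\cdot\Gamma(y)}\chi(y)\,dy.
\end{equation*}
Let $|\beta|\leq2$. The function $\partial_\tau^\beta\mu$ vanishes at $\xi=0$, and its $\xi$-gradient is bounded uniformly in $(\tau,\xi)$. It is also $O(|\xi|^{-1/3})$, by \eqref{EqMultiplier} and \eqref{EqVdC}. Thus
\begin{equation*}
|\partial_\tau^\beta\mu(\tau,\xi)|\lesssim\omega(\xi):=\min\{|\xi|,|\xi|^{-1/3}\}.
\end{equation*}
Apply the Sobolev embedding $W^{2,2}\subset L^\infty$ on unit discs to the smooth function $\tau\mapsto D_{0,\tau}f(x)$, integrate in $x$, and use Plancherel. This gives
\begin{equation}\label{EqSecond}
\|G_0f\|_2\lesssim\Big(\sum_{|\beta|\leq2}\int_{|\tau|\leq9\lambda}\|\partial_\tau^\beta D_{0,\tau}f\|_2^2\,d\tau\Big)^{1/2}\lesssim\lambda\|\omega\hat f\|_2.
\end{equation}

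Since $G_0$ is sublinear, we may use \eqref{EqSecond} for the part of $\hat f$ where $\lambda\omega\leq\lambda^{-1/20}$, and \eqref{EqFirst} for the rest. As $\min\{a,b\}\leq a^{41/42}b^{1/42}$ for $a,b\geq0$, we get
\begin{equation*}
\|G_0f\|_2\lesssim\big\|\min\{\lambda^{-1/20},\lambda\omega\}\hat f\big\|_2\leq\lambda^{-1/40}\|\omega^{1/42}\hat f\|_2.
\end{equation*}
Finally, let $\delta_sx:=(2^sx_1,2^sx_2,4^sx_3)$. Then $(G_sf)\circ\delta_s=G_0(f\circ\delta_s)$, so
\begin{equation*}
\sum_{s\in\Z}\|G_sf\|_2^2\lesssim\lambda^{-1/20}\int_{\R^3}\sum_{s\in\Z}\omega(\delta_s\xi)^{1/21}\,|\hat f(\xi)|^2\,d\xi\lesssim\lambda^{-1/20}\|f\|_2^2.
\end{equation*}
In the last step, the sum in $s$ is dominated by two geometric series because $|\delta_{s+1}\xi|\geq2|\delta_s\xi|$. Together with \eqref{EqSquare}, this proves the proposition, and hence Theorem \ref{ThmMain}.
\end{proof}

\section{Concluding Remarks}\label{SecRemarks}
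\begin{enumerate}
\item In the one-parameter case $\tau_1=\tau_2$, even $TT^*$ is unnecessary. Expand $K_0$ in an absolutely convergent Fourier series on $[-5,5]^2$. The variables $y_1,y_2$ then separate, and two applications of \eqref{EqVdC} show that $m$ and its first $\tau$-derivatives are $O(\lambda^{-2/3})$ for $|\tau|\geq\lambda$. Sobolev embedding in one parameter costs only $\lambda^{1/2}$, so \eqref{EqFirst} follows directly, with $\lambda^{-1/6}$ in place of $\lambda^{-1/20}$.

\item The identity \eqref{EqIdentity} is specific to the span of $y_1^3$ and $y_2^3$. We do not treat the other spaces of phases covered by \cite{PY,AMPY,Zhu}, and we have not optimized the exponents.

\item Weil's bound only serves to improve the exponent in Theorem \ref{ThmPatterns}. Mordell's elementary bound $O(q^{-1/3})$, which is the input used in \cite{Zhang}, gives the error $O(q^{-1/6})$ by the same proof.
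\end{enumerate}

\end{document}
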